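\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{Lipschitz regularity for viscous Hamilton-Jacobi equations \\ with $L^p$ terms: a proof without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cirant and Goffi on the Lipschitz regularity of weak solutions to time-dependent viscous Hamilton-Jacobi equations with unbounded right-hand side. The analysis of the dual Fokker-Planck equation is replaced by one differential inequality, satisfied by the integral of the exponential of a Bernstein function. The proof needs no convexity of the Hamiltonian and only one space derivative of the diffusion matrix.
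\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35F21, 35K55, 35B65}

\section{Introduction}

We consider the viscous Hamilton-Jacobi (HJ) equation
\begin{equation}\label{hj}
\begin{cases}
\partial_t u - a_{ij}(x,t)\,\partial_{ij}u + H(x,Du) = f(x,t) & \text{in } Q_T=\T\times(0,T),\\
u(x,0)=u_0(x) & \text{in } \T,
\end{cases}
\end{equation}
where $\T=\R^d/\mathbb Z^d$, $d\ge2$, and repeated indices are summed. The datum $u_0$ is continuous, $f$ belongs to $L^q(Q_T)$, and $H(x,p)$ behaves like $|p|^\gamma$ for some $\gamma>1$. M.~Cirant and A.~Goffi proved in \cite[Theorem 1.1]{CG} that, for $q$ large enough, continuous weak solutions whose drift $D_pH(x,Du)$ satisfies the Aronson-Serrin condition are Lipschitz in space at all positive times. Our purpose is to give a simpler proof of this theorem.

The original argument follows the adjoint method of L.C.~Evans \cite{Evans}, see also \cite{GPS}. It solves a Fokker-Planck equation with drift $D_pH(x,Du)$, estimates the gradient of its solution $\rho$ in terms of $\iint|Du|^\gamma\rho$, bounds this integral through a representation formula, and then controls the increments of $u$ by means of translates of $\rho$ and the Legendre transform of $H$. For the Laplacian, maximal regularity estimates for strong solutions were later obtained for lower values of $q$: in \cite{CGpar} by duality and interpolation, and, for power-like Hamiltonians with $\gamma>2$, in \cite{Cir,KZ} by blow-up arguments and Liouville theorems. These works also rest on estimates for the adjoint equation, and we know of no earlier proof that avoids it for all $\gamma>1$.

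Our proof is a form of the integral Bernstein method, which goes back to \cite{DF,Lions}. The method gives sharp results for stationary HJ equations \cite{CGell}, but that argument does not carry over to evolution problems (see the introductions of \cite{CGpar,GL}), and the parabolic version of A.~Goffi and T.~Leonori \cite{GL} concerns sublinear Hamiltonians. We show that every $\gamma>1$ is within reach if one tests with an exponential instead of a power. For suitable constants $K$ and $\sigma$, the quantity
\[
E(t)=\log\int_\T \exp\Big[(K+e^{-u})(1+|Du|^2)^{\sigma/2}\Big]dx
\]
satisfies
\begin{equation}\label{ode}
E'+c\,E^{1+\gamma/\sigma}\le C\big(1+\|f(t)\|_{L^q(\T)}^q\big).
\end{equation}
Thus $H(x,Du)$ is bounded in $L^q$, and \eqref{hj} can be read as a linear equation.

The separate ingredients are known. Weighting the gradient by a function of $u$, so as to exploit the sign of $D_pH\cdot p-H$, is part of the classical Bernstein technique \cite{LSU,Serrin,Barles}. Exponentials of $u$ are standard test functions for absorbing first-order terms \cite{BMP}. We integrate the term containing $Df$ by parts as in \cite[Section 5]{CG}, which is the computation closest to ours. Our contribution is to replace the adjoint state used there by an explicit weight, for which no equation has to be solved or estimated.

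\medskip

We now state the results. The matrix $a=(a_{ij})$ is symmetric and measurable, and for some $\lambda>0$
\begin{equation}\label{A}\tag{A}
\lambda|\xi|^2\le a_{ij}(x,t)\xi_i\xi_j\le\lambda^{-1}|\xi|^2\quad\text{for all }\xi\in\R^d,\ (x,t)\in Q_T,\qquad Da\in L^\infty(Q_T).
\end{equation}
Here $D$ is the gradient in $x$. As in \cite{CG}, there are $\gamma>1$ and $C_H>0$ such that, for all $x$ and $p$,
\begin{equation}\label{H}\tag{H}
\begin{aligned}
& C_H^{-1}|p|^{\gamma}-C_H\le H(x,p)\le C_H(|p|^{\gamma}+1),\\
& D_pH(x,p)\cdot p-H(x,p)\ge C_H^{-1}|p|^{\gamma}-C_H,\\
& |D_xH(x,p)|\le C_H(|p|^{\gamma}+1),\\
& C_H^{-1}|p|^{\gamma-1}-C_H\le|D_pH(x,p)|\le C_H(|p|^{\gamma-1}+1).
\end{aligned}
\end{equation}
Local weak solutions (Definition \ref{wsol}) are required to satisfy, for all $s>0$,
\begin{equation}\label{AS}
D_pH(\cdot,Du)\in L^{\sQ}(s,T;L^{\sP}(\T)),\qquad d\le\sP\le\infty,\quad 2\le\sQ\le\infty,\quad \frac d{\sP}+\frac2{\sQ}\le1.
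\end{equation}
We speak of the \emph{borderline case} when $(\sP,\sQ)=(d,\infty)$ and $\gamma>2$. By \emph{the data} we mean $d$, $T$, $\gamma$, $q$, $\lambda$, $C_H$ and upper bounds for $\|Da\|_{L^\infty(Q_T)}$ and $\|f\|_{L^q(Q_T)}$.

\begin{thm}\label{main}
Assume that
\begin{itemize}
\item $a$ satisfies \eqref{A},
\item $H\in C^1(\T\times\R^d)$ satisfies \eqref{H},
\item $f\in L^q(Q_T)$, where
\begin{equation}\label{q}
q>(d+2)\max\Big\{1,\frac{\gamma-1}2\Big\}.
\end{equation}
\end{itemize}
Let $u$ be a local weak solution to \eqref{hj}. In the borderline case, assume also that $a$ is constant.

{\bf a)} For every $t_1\in(0,T)$ there is $C_1$, depending only on the data, $t_1$ and $\|u_0\|_{C(\T)}$, such that
\[
\|u(\cdot,\tau)\|_{W^{1,\infty}(\T)}\le C_1\qquad\text{for all }\tau\in[t_1,T].
\]

{\bf b)} If $u_0\in W^{1,\infty}(\T)$, there is $C_2$, depending only on the data and $\|u_0\|_{W^{1,\infty}(\T)}$, such that
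\[
\|u(\cdot,\tau)\|_{W^{1,\infty}(\T)}\le C_2\qquad\text{for all }\tau\in[0,T].
\]
\end{thm}

This contains the whole of \cite[Theorem 1.1]{CG}. That theorem assumes $q>d+2$ and $q\ge(d+2)(\gamma-1)$, which imply \eqref{q}. It also assumes that either $\sP=\sQ\ge d+2$, which rules out the borderline case, or $a$ is constant. We do not need its remaining hypotheses: convexity of $H$, $a\in C(0,T;W^{2,\infty}(\T))$ and, in b), that the solution be a global one. The range \eqref{q} is the one obtained for classical solutions in \cite[Theorem 1.3]{CG} (as spelled out after its statement), so that a priori estimate is recovered too.

The proof also yields well-posedness; compare \cite[Theorem 1.2]{CG}.

\begin{thm}\label{exun}
Let $a$, $H$, $f$ be as in Theorem \ref{main}. For every $u_0\in C(\T)$, problem \eqref{hj} has a local weak solution that belongs to $W^{2,1}_q(\T\times(s,T))$ for all $s>0$. Every local weak solution to which Theorem \ref{main} applies coincides with it.
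\end{thm}

Section \ref{sbasic} explains the choice of the weight, states the linear results that we quote, and proves a comparison inequality, which transfers estimates from strong to weak solutions. Section \ref{slip} contains the proof of \eqref{ode} and of Theorem \ref{main}, and Section \ref{sexun} that of Theorem \ref{exun}. Appendix \ref{sborder} serves only to prove the comparison inequality in the borderline case. In \cite[Proposition 2.3]{CG} this case is included in an appeal to classical linear theory. The usual energy estimates require a smallness condition on drifts in $L^\infty(L^d)$, so we give a direct argument.

\section{Heuristics, linear estimates, weak solutions and comparison}\label{sbasic}

\subsection{Heuristic choice of the weight}

This subsection is motivation only. Take $a_{ij}=\delta_{ij}$ and $f=0$, and put $b=D_pH(x,Du)$. If $z$ is $|Du|^\sigma$ times a suitable decreasing function of $u$, the second line of \eqref{H} produces a damping term:
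\[
\partial_tz-\Delta z+b\cdot Dz+c|Du|^{\sigma+\gamma}\le C.
\]
At a maximum point of $z$ the drift disappears, but a merely integrable $f$ forces us to integrate. If we test with $\Phi(z)$ and absorb $b\cdot Dz$ in the diffusion, we are left with the error $|b|^2\Phi^2/\Phi'$. The damping controls it when
\[
|Du|^{2\gamma-2}\,\frac{\Phi(z)}{\Phi'(z)}\ll|Du|^{\sigma+\gamma}.
\]
For a power, $\Phi/\Phi'$ is of order $|Du|^\sigma$, and this fails as soon as $\gamma>2$. For $\Phi(z)=e^z$ it holds whenever $\sigma>\gamma-2$, and $\sigma$ is ours to choose.

\subsection{Functional spaces and linear estimates}

For $0\le s<\tau\le T$ we write $Q=Q_{s,\tau}=\T\times(s,\tau)$, and $\|\cdot\|_m$ is the norm of $L^m(\T)$. A function $v$ is in $W^{2,1}_m(Q)$ if $v,Dv,D^2v,\partial_tv\in L^m(Q)$. It is in $\cH^1_2(Q)$ if $v,Dv\in L^2(Q)$ and $\partial_tv\in L^2(s,\tau;W^{1,2}(\T)')$. We set
\[
\cL v=\partial_tv-a_{ij}\partial_{ij}v=\partial_tv-\partial_j(a_{ij}\partial_iv)+\partial_ja_{ij}\,\partial_iv,
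\]
where the last expression defines a distribution for $v\in\cH^1_2(Q)$. Assumptions \eqref{A}, \eqref{H} and \eqref{q} are in force throughout. The positive constants $c,C$ change from line to line and never depend on $s,\tau$.

We quote two standard linear results.
\begin{itemize}
\item[(L1)] Smooth functions are dense in $W^{2,1}_q(Q)$. Since $q>d+2$, the map $v\mapsto(v,Dv)$ is continuous from $W^{2,1}_q(Q)$ into a space of H\"older functions on $\overline Q$ \cite[Lemma II.3.3]{LSU}.
\item[(L2)] If $1<m<\infty$ and $G\in L^m(Q)$, the problem $\cL v=G$, $v(s)=0$ has a unique solution in $W^{2,1}_m(Q)$, and $\|v\|_{W^{2,1}_m(Q)}\le C\|G\|_{L^m(Q)}$ with $C=C(d,m,\lambda,\|Da\|_{L^\infty},T)$. This is the periodic form of \cite[Theorem 2.1]{Kry}, which requires no continuity of $a$ in time.
\end{itemize}
Extending $G$ by zero to $Q_T$ and combining the two, we get
\begin{equation}\label{lin0}
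\|v\|_{L^\infty(Q)}+\|Dv\|_{L^\infty(Q)}\le C\|\cL v\|_{L^q(Q)}\qquad\text{if }v\in W^{2,1}_q(Q),\ v(s)=0.
\end{equation}

\begin{lemma}\label{lin}
Every $v\in W^{2,1}_q(Q)$ satisfies $\|Dv\|_{L^\infty(Q)}\le C\big(\|Dv(s)\|_\infty+\|\cL v\|_{L^q(Q)}\big)$, where $C$ depends only on the data.
\end{lemma}

\begin{proof}
By approximation we may suppose that $v$, and then $a$, are smooth. Let $h$ be the smooth solution of $\cL h=0$, $h(s)=v(s)$. Then
\[
\cL|Dh|^2=2\,\partial_kh\,\partial_ka_{ij}\,\partial_{ij}h-2a_{ij}\,\partial_{ik}h\,\partial_{jk}h\le C|Dh|^2,
\]
so $|Dh|\le C\|Dv(s)\|_\infty$ by the classical maximum principle. Now apply \eqref{lin0} to $v-h$.
\end{proof}

Finally, let $d<\sP\le\infty$ and $d/\sP+2/\sQ=1$. The H\"older and Gagliardo-Nirenberg inequalities give $\|By\|_2\le C\|B\|_{\sP}\|y\|_{W^{1,2}}^{d/\sP}\|y\|_2^{2/\sQ}$. Hence, by Young's inequality, for every $\eps>0$
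\begin{equation}\label{sob}
\int_\T B^2y^2\le\eps\int_\T|Dy|^2+C_\eps\big(1+\|B\|_{\sP}^{\sQ}\big)\int_\T y^2 .
\end{equation}

\subsection{Weak and strong solutions}

\begin{defn}\label{wsol}
\emph{i)} A \emph{local weak} solution to \eqref{hj} is a function $u\in C(\overline Q_T)$ with $u(0)=u_0$ such that, for all $s\in(0,T)$, we have $u\in\cH^1_2(Q_{s,T})$, $H(\cdot,Du)\in L^1(Q_{s,T})$, condition \eqref{AS} holds, and $\cL u+H(x,Du)=f$ in the sense of distributions.

\emph{ii)} A \emph{strong} solution on $Q$ is a function $u\in W^{2,1}_q(Q)$ with $\cL u+H(x,Du)=f$ a.e.\ in $Q$.
\end{defn}

The local and global weak solutions of \cite[Definition 2.1]{CG} all satisfy i). By (L1), a strong solution and its gradient are continuous on $\overline Q$.

\subsection{Maximum principle and comparison}

The next lemma is the usual energy form of the maximum principle.

\begin{lemma}\label{mp}
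Let $v\in\cH^1_2(Q)\cap C(\overline Q)$ satisfy $\cL v\in L^1(Q)$ and $\cL v\le B|Dv|+\Lambda|Dv|^2$, where $\Lambda\ge0$ is a constant and $0\le B\in L^{\sQ}(s,\tau;L^{\sP}(\T))$ with $\sP>d$, $d/\sP+2/\sQ\le1$. Then $v\le\max v(s)$ in $Q$.
\end{lemma}

\begin{proof}
Lowering $\sQ$, we may assume $d/\sP+2/\sQ=1$. If the claim fails, pick $k$ with $\max v(s)<k<\max_{\overline Q}v$, so close to the maximum that $y=(v-k)_+$ satisfies $\Lambda y\le\lambda/2$. For a.e.\ $t$ the function $y(t)$ is bounded and in $W^{1,2}(\T)$, so by mollification it is an admissible test function. We obtain
\[
\frac12\frac d{dt}\int_\T y^2+\frac\lambda2\int_\T|Dy|^2\le\int_\T(B+C)\,y\,|Dy|.
\]
By Cauchy's inequality and \eqref{sob}, $\frac d{dt}\int y^2\le C(1+\|B(t)\|_{\sP}^{\sQ})\int y^2$. Since $y(s)=0$, Gronwall's lemma gives $y\equiv0$, a contradiction.
\end{proof}

\begin{prop}\label{comp}
Let $U$ be a strong solution on $Q_{s,\tau}$. Let $u$ be either another strong solution there, or a local weak solution as in Theorem \ref{main}. Then
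\begin{equation}\label{contr}
\|u(\tau)-U(\tau)\|_\infty\le\|u(s)-U(s)\|_\infty .
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume $s>0$. As $DU$ is bounded, the functions $v=\pm(u-U)$ satisfy
\[
|\cL v|=|H(x,Du)-H(x,DU)|\le C_U\big(1+|Du|^{\gamma-1}\big)|Dv|
\]
for some constant $C_U$ depending on $U$. If $u$ is strong, or if $\sP>d$, Lemma \ref{mp} applies with $\Lambda=0$, because $|Du|^{\gamma-1}\le C(1+|D_pH(x,Du)|)$. If $\gamma\le2$, then $|Du|^{\gamma-1}\le1+|DU|+|Dv|$, and the lemma applies with constant $B$. What remains is the borderline case, which is proved in Appendix \ref{sborder}.
\end{proof}

\section{Lipschitz regularity}\label{slip}

\subsection{Exponential integrability of the gradient}

Define $\sigma<\gamma+2$ by
\begin{equation}\label{sigma}
\frac{\sigma+\gamma}{\gamma+2-\sigma}=\frac q{d+2}.
\end{equation}
The left-hand side increases to $+\infty$ as $\sigma\uparrow\gamma+2$. It equals $1$ at $\sigma=1$ and $(\gamma-1)/2$ at $\sigma=\gamma-2$. Hence \eqref{q} says exactly that
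\begin{equation}\label{range}
\max\{1,\gamma-2\}<\sigma<\gamma+2.
\end{equation}
The following estimate is the heart of the proof.

\begin{prop}\label{key}
Let $u$ be a strong solution on $Q_{s,\tau}$ with $|u|\le M$. There is $C$, depending only on the data and $M$, such that for all $t\in(s,\tau]$
\[
\log\int_\T e^{|Du(x,t)|^\sigma}dx\le C\Big(1+\min\big\{\|Du(s)\|_\infty^\sigma,\ (t-s)^{-\sigma/\gamma}\big\}\Big).
\]
\end{prop}

\begin{proof}
If smooth functions $u_n$ tend to $u$ in $W^{2,1}_q$, then $u_n\to u$ and $Du_n\to Du$ uniformly, and $f_n:=\cL u_n+H(x,Du_n)\to f$ in $L^q$. We may therefore assume that $u$ is smooth, and that $f$ is bounded and Lipschitz in $x$. Put
\[
w=(1+|Du|^2)^{1/2},\qquad z=(K+e^{-u})\,w^\sigma,\qquad \cM=\cL+D_pH(x,Du)\cdot D,
\]
where $K\ge1$ will be fixed in Step 1.

\smallskip
{\bf Step 1. A pointwise inequality.} The equation and its derivative in $x_k$ read
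\[
\cM u=f+D_pH\cdot Du-H,\qquad \cM(\partial_ku)=\partial_kf+\partial_ka_{ij}\,\partial_{ij}u-\partial_{x_k}H.
\]
The first identity, \eqref{A} and the second line of \eqref{H} give, for some $c_0>0$,
\begin{equation}\label{p1}
\cM(e^{-u})=-e^{-u}\big(\cM u+a_{ij}\partial_iu\,\partial_ju\big)\le-c_0(w^\gamma+w^2)+C(1+|f|).
\end{equation}
Since $\sigma>1$, the Hessian of $p\mapsto(1+|p|^2)^{\sigma/2}$ at $p=Du$ is at least $\sigma\min\{1,\sigma-1\}w^{\sigma-2}$ times the identity. The second identity then gives, after decreasing $c_0$ if necessary,
\begin{equation}\label{p2}
\begin{aligned}
\cM(w^\sigma)&\le\sigma w^{\sigma-2}Du\cdot Df+Cw^{\sigma-1}\big(|D^2u|+w^\gamma\big)-2c_0w^{\sigma-2}|D^2u|^2\\
&\le\sigma w^{\sigma-2}Du\cdot Df+Cw^{\sigma+\gamma-1}-c_0w^{\sigma-2}|D^2u|^2 .
\end{aligned}
\end{equation}
In the product rule
\[
\cM z=(K+e^{-u})\,\cM(w^\sigma)+w^\sigma\cM(e^{-u})-2a_{ij}\,\partial_i(e^{-u})\,\partial_j(w^\sigma),
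\]
the last term is at most $Cw^\sigma|D^2u|\le c_0w^{\sigma+2}+C_*w^{\sigma-2}|D^2u|^2$. Neither $c_0$ nor $C_*$ depends on $K$, and we fix $K\ge1$ with $c_0K\ge C_*+1$. Then \eqref{p1} and \eqref{p2} yield
\begin{equation}\label{p3}
\cM z+w^{\sigma-2}|D^2u|^2+c_0w^{\sigma+\gamma}\le X\cdot Df+C\big(w^{\sigma+\gamma-1}+|f|w^\sigma\big),
\end{equation}
where the field $X=\sigma(K+e^{-u})w^{\sigma-2}Du$ satisfies
\[
|X|\le Cw^{\sigma-1},\qquad|\dive X|\le C\big(w^{\sigma-2}|D^2u|+w^\sigma\big).
\]

\smallskip
{\bf Step 2. Testing with $e^z$.} Let $Y(t)=\int e^z$, all integrals being over $\T$ at time $t$. Integration by parts gives
\begin{align*}
\int e^z\cM z&=Y'+\int e^z\big(a_{ij}\partial_iz\,\partial_jz+(\partial_ia_{ij}+\partial_{p_j}H)\,\partial_jz\big)\ge Y'+\int e^z\big(\lambda|Dz|^2-Cw^{\gamma-1}|Dz|\big),\\
\int e^zX\cdot Df&=-\int e^zf\,(X\cdot Dz+\dive X)\le C\int e^z|f|w^{\sigma-1}\big(|Dz|+w^{-1}|D^2u|+w\big).
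\end{align*}
We multiply \eqref{p3} by $e^z$, integrate, and absorb the terms linear in $|Dz|$ and $|D^2u|$ by Cauchy's inequality, using $w^{-2}\le w^{\sigma-2}$. The result is
\[
Y'+\int e^z\Big(\frac\lambda2|Dz|^2+c_0w^{\sigma+\gamma}\Big)\le C\int e^z\big(w^{\sigma+\gamma-1}+w^2+w^{2\gamma-2}+f^2w^{2\sigma-2}\big).
\]
By \eqref{range}, each of the four exponents of $w$ on the right is smaller than $\sigma+\gamma$. By \eqref{sigma}, the conjugate exponent of $\frac{\sigma+\gamma}{2\sigma-2}$ is $\frac q{d+2}$. Young's inequality therefore leads to
\[
Y'+\frac12\int e^z\big(\lambda|Dz|^2+c_0w^{\sigma+\gamma}\big)\le CY+C\int|f|^{\frac{2q}{d+2}}e^z .
\]
We estimate the last integral by \eqref{sob}, with $y=e^{z/2}$, $B=|f|^{q/(d+2)}$ and $\sP=\sQ=d+2$. Since $|Dy|^2=e^z|Dz|^2/4$ and $z\le Cw^\sigma$, we arrive at
\begin{equation}\label{p4}
Y'+c\int e^zz^{1+\kappa}\le\omega(t)\,Y,\qquad\text{where}\quad\kappa=\frac\gamma\sigma,\quad\omega(t)=C\big(1+\|f(t)\|_q^q\big).
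\end{equation}

\smallskip
{\bf Step 3. The differential inequality.} The function $\xi\mapsto\xi(\log\xi)^{1+\kappa}$ is convex on $[1,\infty)$, so $\int e^zz^{1+\kappa}\ge Y(\log Y)^{1+\kappa}$ by Jensen's inequality. Dividing \eqref{p4} by $Y$, we see that $E=\log Y$ satisfies $E'+cE^{1+\kappa}\le\omega$, which is \eqref{ode}. Hence $F(t)=E(t)-\int_s^t\omega$ is nonincreasing, and $(F^{-\kappa})'\ge c\kappa$ as long as $F>0$. It follows that
\[
E(t)\le\min\big\{E(s),\,(c\kappa(t-s))^{-1/\kappa}\big\}+\int_s^t\omega .
\]
This is the assertion, because $|Du|^\sigma\le z\le C(1+|Du|^\sigma)$ and $\int_s^t\omega\le C$.
\end{proof}

\subsection{Bounds for strong solutions}

\begin{cor}\label{apriori}
Let $u$ be a strong solution on $Q=Q_{s,\tau}$.

{\bf a)} If $\delta>0$, then $\|u(t)\|_{W^{1,\infty}}\le C$ for $s+\delta\le t\le\tau$, with $C$ depending only on the data, $\delta$ and a bound for $\|u(s)\|_\infty$.

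{\bf b)} We have $\|u(t)\|_{W^{1,\infty}}\le C$ for $s\le t\le\tau$, with $C$ depending only on the data and a bound for $\|u(s)\|_{W^{1,\infty}}$.
\end{cor}

\begin{proof}
Let $\psi$ solve $\cL\psi=f$, $\psi(s)=0$. By \eqref{lin0}, $|\psi|+|H(x,D\psi)|\le C'$, with $C'$ depending only on the data. Since $Du$ is bounded, for some constant $B$ we have
\[
|\cL(u-\psi)|=|H(x,Du)|\le C'+B|D(u-\psi)|.
\]
Lemma \ref{mp}, applied to $\pm(u-\psi)-C'(t-s)$, gives $|u|\le\|u(s)\|_\infty+C'(1+T)$. We take this number as $M$ in Proposition \ref{key}.

As $|H(x,p)|^q\le Ce^{|p|^\sigma}$, the proposition bounds $\cL u=f-H(x,Du)$ in $L^q(Q_{s+\delta/2,\tau})$ in case a), and in $L^q(Q)$ in case b). Thus b) follows from Lemma \ref{lin}. For a), apply the same lemma to $\zeta u$, where $\zeta(t)$ is a smooth cut-off equal to $0$ for $t\le s+\delta/2$ and to $1$ for $t\ge s+\delta$, and note that $\cL(\zeta u)=\zeta\cL u+\zeta'u$.
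\end{proof}

\begin{cor}\label{exist}
For $s\in[0,T)$ and $g\in C^\infty(\T)$ there is a strong solution $U$ on $Q_{s,T}$ with $U(s)=g$.
\end{cor}

\begin{proof}
Let $R$ exceed both $\|Dg\|_\infty$ and the constant of Corollary \ref{apriori} b) for the initial value $g$. Let $\pi$ be the projection of $\R^d$ onto $\{|p|\le R\}$. Given $V\in C(\overline Q_{s,T};\R^d)$, solve $\cL U=f-H(x,\pi V)$, $U(s)=g$, by applying (L2) to $U-g$. By (L1), the map $V\mapsto DU$ is continuous and has relatively compact range, so Schauder's theorem provides a fixed point. If the corresponding $|DU|$ reached the value $R$ at a first time $\tau$, then $U$ would be a strong solution on $Q_{s,\tau}$, contradicting Corollary \ref{apriori} b). Hence $\pi DU=DU$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sproof}

Let $g_n$ be mollifications of $u_0$, and let $U_n$ be strong solutions on $Q_T$ with $U_n(0)=g_n$. By Proposition \ref{comp},
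\[
\|u-U_n\|_{C(\overline Q_T)}\le\|u_0-g_n\|_\infty\to0.
\]
We have $\|g_n\|_\infty\le\|u_0\|_\infty$, and $\|Dg_n\|_\infty\le\|Du_0\|_\infty$ if $u_0$ is Lipschitz. Hence the bounds of Corollary \ref{apriori} hold for $U_n$ uniformly in $n$, and they pass to the uniform limit $u$. \qed

\section{Existence and uniqueness}\label{sexun}

\begin{proof}[Proof of Theorem \ref{exun}]
Let $U_n$ be as in Section \ref{sproof}. By Proposition \ref{comp} for strong solutions, $U_n$ converges uniformly to some $u\in C(\overline Q_T)$ with $u(0)=u_0$. For each $s>0$, Corollary \ref{apriori} a) and (L2), applied with a cut-off in time, bound $U_n$ in $W^{2,1}_q(Q_{s,T})$. By (L1), $DU_n\to Du$ uniformly on $Q_{s,T}$, so $u$ is a strong solution there. In particular it is a local weak solution, with $\sP=\sQ=\infty$. Finally, we saw in Section \ref{sproof} that every solution covered by Theorem \ref{main} equals $\lim U_n$.
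\end{proof}

\appendix
\section{Comparison in the borderline case}\label{sborder}

We complete the proof of Proposition \ref{comp}. From the previous sections we use only the linear estimates and the results on strong solutions. Here $a$ is constant, $\gamma>2$, and
\[
Du\in L^\infty(s,T;L^r(\T))\quad\text{for all }s>0,\qquad r=d(\gamma-1)>d.
\]
The idea is to obtain smallness of the drift from Baire's theorem. The two estimates that follow it are standard in critical spaces: Step 2 uses time-weighted norms as in \cite{Kato,BSW}, and Step 3 uses maximal regularity as in \cite{Mon}.

The heat semigroup $e^{tA}$ of $A=a_{ij}\partial_{ij}$ commutes with $D$ and is a contraction on each $L^m(\T)$. For $0<t\le T$ and $1\le m\le\infty$ it satisfies
\begin{equation}\label{heat}
\|De^{tA}h\|_m\le Ct^{-1/2}\|h\|_m,\qquad\|e^{tA}h\|_\infty\le Ct^{-\beta}\|h\|_r,\qquad\beta=\frac d{2r}=\frac1{2(\gamma-1)}<\frac12 .
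\end{equation}

\smallskip
{\bf Step 1. Choice of an interval.} Call an interval $J\subset[0,T]$ \emph{good} if \eqref{contr} holds for all $[s,\tau]\subset J$ and all strong solutions $U$ on $Q_{s,\tau}$. Let $S$ be the set of times in $(0,T)$ that lie in no good open interval; it is closed in $(0,T)$. Each function $t\mapsto\|u(t)-U(t)\|_\infty$ is continuous, and locally nonincreasing in $(0,T)\setminus S$. Hence an interval whose interior contains at most one point of $S$ is good. In particular $S$ has no isolated points, and it suffices to prove that $S$ is empty.

Suppose it is not, and let $\eps\in(0,1)$ be a small number, to be fixed in terms of the data. Since $u$ is continuous, $t\mapsto\|Du(t)-Dg\|_r$ is lower semicontinuous for every smooth $g$, and therefore finite for all $t\in(0,T)$. Let $g$ range over a countable family of smooth functions dense in $W^{1,r}(\T)$. The relatively closed sets $\{t\in S:\|Du(t)-Dg\|_r\le\eps\}$ cover the locally compact space $S$. By Baire's theorem there are a smooth $g$ and an open interval $I\subset(0,T)$ such that
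\[
I\cap S\ne\emptyset,\qquad\|Du(t)-Dg\|_r\le\eps\quad\text{for all }t\in I\cap S.
\]
We are free to shrink $I$ around a point of $S$. Below, $C$ and $C_0$ depend only on the data, while $C_g$ may also depend on $g$.

For $s\in I\cap S$, Corollary \ref{exist} provides strong solutions $U^s_n$ on $Q_{s,T}$ such that $U^s_n(s)\to u(s)$ in $W^{1,r}(\T)$, hence uniformly, and $\|DU^s_n(s)-Dg\|_r\le2\eps$.

\smallskip
{\bf Step 2. Smallness persists.} We claim that for all $s\in I\cap S$ and $t\in J_s:=I\cap[s,T]$,
\begin{equation}\label{small}
\|DU^s_n(t)-Dg\|_r\le2C_0\eps,\qquad\|Du(t)-Dg\|_r\le2C_0\eps .
\end{equation}
The function $V=U^s_n-g$ satisfies $|\cL V|\le C|DV|^\gamma+|f|+C_g$. Shrink $I$ so that $|f|+C_g$ has norm at most $\eps$ in $L^q(\T\times I)$, and set
\[
N(t)=\max_{s\le\theta\le t}\big(\|DV(\theta)\|_r+(\theta-s)^\beta\|DV(\theta)\|_\infty\big).
\]
In Duhamel's formula, split $\cL V$ into a part bounded by $|f|+C_g$ and a part bounded by $C|DV|^\gamma$. We estimate the first by \eqref{lin0} and the second by \eqref{heat}. For $m=r$ and for $m=\infty$ this gives
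\[
\|DV(t)\|_m\le\|e^{(t-s)A}DV(s)\|_m+C\eps+CN(t)^{\gamma-1}\int_s^t\frac{\|DV(\theta)\|_m}{(t-\theta)^{1/2}(\theta-s)^{1/2}}\,d\theta .
\]
Since $\beta<1/2$, we deduce $N\le C_0(\eps+N^\gamma)$ on $J_s$, for some $C_0\ge2$. The function $N$ is continuous and $N(s)\le2\eps$. If $\eps$ is so small that $(2C_0\eps)^\gamma<\eps$, then $N$ cannot reach the value $2C_0\eps$. This proves the first bound in \eqref{small}.

For the second, let $s'=\max(S\cap[s,t])$. The interval $[s',t]$ is good, so $U^{s'}_n(t)\to u(t)$ uniformly, and the first bound passes to the limit.

\smallskip
{\bf Step 3. Conclusion.} Fix $s\in I\cap S$, and put $v=u-U^s_n$ and $G=\cL v=H(x,DU^s_n)-H(x,Du)$. Let $m=r/\gamma$, so that $m>1$ and $1/m=1/d+1/r$. By \eqref{H},
\[
|G|\le C\big(|Du-Dg|^{\gamma-1}+|DU^s_n-Dg|^{\gamma-1}\big)|Dv|+C_g|Dv|.
\]
H\"older's inequality and \eqref{small} then give
\begin{equation}\label{G}
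\|G(t)\|_m\le C\eps^{\gamma-1}\|Dv(t)\|_r+C_g\|Dv(t)\|_m\qquad\text{for }t\in J_s.
\end{equation}
In particular $\Gamma_n:=\|G\|_{L^m(\T\times J_s)}$ is finite. Comparing Fourier coefficients, we find $v=e^{(t-s)A}v(s)+\bar v$, where $\bar v$ is the solution of $\cL\bar v=G$, $\bar v(s)=0$ given by (L2). It satisfies
\[
\|D\bar v\|_{L^m(J_s;L^r(\T))}\le C\Gamma_n,\qquad\|D\bar v\|_{L^m(\T\times J_s)}\le C|I|^{1/2}\Gamma_n .
\]
The first bound follows from (L2) and the embedding $W^{2,m}(\T)\subset W^{1,r}(\T)$, and the second from \eqref{heat}. Inserting them in \eqref{G}, we get
\[
\Gamma_n\le\big(C\eps^{\gamma-1}+C_g|I|^{1/2}\big)\Gamma_n+C_g\|Du(s)-DU^s_n(s)\|_r .
\]
We choose first $\eps$ and then $|I|$ so small that the bracket is at most $1/2$; neither choice depends on $s$ or $n$. Then $\Gamma_n\to0$, and so $U^s_n\to u$ in $L^m(\T\times J_s)$.

By \eqref{contr} for strong solutions, $U^s_n$ is a Cauchy sequence in the uniform norm, so this convergence is uniform. Passing to the limit in \eqref{contr}, written for $U^s_n$ and an arbitrary strong solution, we see that $J_s$ is good. Thus every $s\in I\cap S$ is the largest element of $I\cap S$. This set is therefore a single point, which is isolated in $S$, contrary to Step 1. \qed

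\end{document}
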